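\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\divergence}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof for Symmetric Cooperative Motion]{A Short Proof of the Limit Theorem for Symmetric Cooperative Motion in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{recursive distributional equations, Barenblatt profile, entropy method}
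\subjclass[2010]{Primary: 60F05, 60K35, Secondary: 65M12}

\begin{abstract}
Addario-Berry, Barill, Cairns and Lin showed that symmetric cooperative motion on $\Z^d$, $d>1$, converges after rescaling to the ZKB/Barenblatt distribution. We give a short proof of their theorem by following one number, the free energy of the rescaled law. A Taylor expansion bounds its change over one step, and a compactness argument shows that it can stop decreasing only near the Barenblatt profile. The proof needs no pointwise decay rate, no convergence theorem for finite difference schemes, and no existence or uniqueness theory for the porous medium equation.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Symmetric cooperative motion is a random walk on $\Z^d$ which moves only when it has company. Given an integer $m\ge1$ and the current position $X^n$, sample $m$ independent copies of $X^n$. If all of them equal $X^n$, then $X^{n+1}$ is a uniformly chosen neighbour of $X^n$; if not, $X^{n+1}=X^n$. Writing $\ell\sim k$ for adjacency in $\Z^d$, the probability mass function $p_n(k):=\mathbf P\{X^n=k\}$ therefore evolves by
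\begin{equation}\label{e.scheme}
p_{n+1}(k)=p_n(k)+\frac1{2d}\sum_{\ell\sim k}\left[p_n(\ell)^{m+1}-p_n(k)^{m+1}\right].
\end{equation}
For any real $m\ge 1$, we follow \cite{ABCL} and call $(X^n,n\ge0)$ \emph{$\CM(m,d)$-distributed started from $x\in\Z^d$} if $X^0=x$ and \eqref{e.scheme} holds. Set
\begin{equation}\label{e.U}
\beta:=\frac1{dm+2},\qquad \gamma:=\frac{dm\beta}{m+1},\qquad U(x):=(C-\gamma|x|^2)_+^{1/m},
\end{equation}
where $C>0$ is determined by $\int_{\R^d}U=1$. The purpose of this paper is to give a short proof of the following theorem of Addario-Berry, Barill, Cairns and Lin \cite[Theorem 1.1]{ABCL}.

\begin{thm}\label{t.main}
Let $d>1$ and $m\ge1$, and let $(X^n,n\ge0)$ be $\CM(m,d)$-distributed started from $x\in\Z^d$. If $B$ is a random variable with density $U$, then
\[
\frac{X^n}{n^{1/(dm+2)}}\xrightarrow[n\to\infty]{d}B.
\]
\end{thm}

The recursion commutes with translations, so from now on we take $X^0=0$. The density $U$ is the value at time $1$ of the ZKB/Barenblatt solution $\bar u(x,t)=t^{-d\beta}U(xt^{-\beta})$ of the porous medium equation (PME)
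\begin{equation}\label{e.pme}
u_t=\frac1{2d}\Delta(u^{m+1}).
\end{equation}
In one dimension, the limit theorem was proved earlier, for arbitrary initial laws, in \cite{HRW} for $m=1$ and in \cite{SCM1} for all $m>0$.

We will deduce Theorem \ref{t.main} from the convergence of densities. For $n\ge1$, let $h_n:=n^{-\beta}$ and define a probability density $u_n$ on $\R^d$ by
\begin{equation}\label{e.un}
u_n(x):=h_n^{-d}p_n(k)\qquad\text{for }x\in h_nk+h_n[-\tfrac12,\tfrac12)^d,\quad k\in\Z^d.
\end{equation}

\begin{thm}\label{t.density}
Let $d>1$ and $m\ge1$. Then $u_n\to U$ in $L^1(\R^d)$ and in $L^{m+1}(\R^d)$.
\end{thm}

\subsection{Finite Difference Schemes and Free Energy: Earlier Work and Ideas of the Proof}

The papers \cite{HRW,SCM1,ABCL} treat \eqref{e.scheme} as a numerical scheme for \eqref{e.pme}. The difficulty in this approach is that the rescaled initial condition is a Dirac mass. In \cite{ABCL} it is overcome by proving the bound $p_n\le cn^{-d\beta}$, through an optimal control problem for lazy random walks and a comparison with discretized Barenblatt solutions. Tail and total variation estimates follow from this bound. These are then combined with the convergence theorem of Karlsen and Risebro \cite{KR} and with the uniqueness of solutions of the PME with measure data.

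We instead treat Theorem \ref{t.density} as a question of long-time behaviour, in which the singular initial condition plays no role. Let
\begin{equation}\label{e.constants}
\kappa:=dm\beta=(m+1)\gamma=1-2\beta,\qquad\lambda:=2d\beta,
\end{equation}
and, for a probability density $u$ on $\R^d$, define
\begin{equation}\label{e.F}
E(u):=\int u^{m+1},\qquad M(u):=\int|x|^2u,\qquad F(u):=E(u)+\kappa M(u).
\end{equation}
The \emph{free energy} $F$ is minimized by $U$. As motivation, suppose that $u$ is a solution of the PME, viewed at time $t$ on the spatial scale $t^\beta$. With $I(u):=\int|\nabla u^{m+1}|^2/u$, a formal computation gives
\begin{equation}\label{e.formal}
t\frac{d}{dt}F(u)=-\frac m{2d}\left[I(u)-2d\lambda E(u)+\lambda^2M(u)\right]
=-\frac m{2d}\int\frac{|\nabla u^{m+1}+\lambda xu|^2}{u},
\end{equation}
and the right side vanishes only when $u=U$.

This Lyapunov functional is due to Newman \cite{Newman} and Ralston \cite{Ralston}. It underlies the convergence rates for the PME obtained by Carrillo and Toscani \cite{CT}, Otto \cite{Otto}, and Del Pino and Dolbeault \cite{DD}; see also the survey \cite{Vazquez}. The idea of identifying a limit by the vanishing of the dissipation is that of LaSalle's invariance principle, and Barron's proof of the central limit theorem \cite{Barron} is a probabilistic relative of the method. Entropy decay for discretizations of the PME on bounded domains is studied in \cite{CJS,JS}, among other places. We use these works for ideas only.

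What we add is a way to run this argument directly on \eqref{e.scheme}. The middle expression in \eqref{e.formal} has a lattice counterpart which bounds the one-step change of $F(u_n)$, up to factors tending to $1$. On the lattice this counterpart is not a perfect square, and we do not show that $F(u_n)$ is monotone. However, at times when $F(u_n)$ nearly fails to decrease, the same bound makes $(u_n)$ precompact, and the square can be completed after passing to a limit. The estimates on $p_n$ in \cite[Theorem 1.2]{ABCL} are neither used nor reproved.

\subsection{Outline of the Paper}
Section \ref{s.basic} fixes notation and proves two standard facts about $U$. Section \ref{s.step} bounds the change of the free energy over one step, and Section \ref{s.compact} contains the compactness argument. Theorems \ref{t.density} and \ref{t.main} are proved in Section \ref{s.proof}.

\section{Notation and some Basic Properties}\label{s.basic}

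\subsection{Notation}
We write $\norm{\cdot}_r$ for the norm of $L^r(\R^d)$, $e_1,\dots,e_d$ for the standard basis, and $a\vee b$ for $\max\{a,b\}$. The letter $c$ denotes positive constants depending only on $d$ and $m$, and $0/0$ is read as $0$. We abbreviate $E(u_n)$, $M(u_n)$, $F(u_n)$ to $E_n$, $M_n$, $F_n$.

Let $A(t):=t^{m+1}$ and $Lf(k):=\frac1{2d}\sum_{\ell\sim k}(f(\ell)-f(k))$, so that \eqref{e.scheme} reads $p_{n+1}=p_n+LA(p_n)$. Each $p_n$ has finite support. Sums over $\{k,\ell\}$ run over the unoriented edges of $\Z^d$. If $f$ or $g$ has finite support, then summation by parts gives
\begin{equation}\label{e.sbp}
\sum_kf(k)Lg(k)=-\frac1{2d}\sum_{\{k,\ell\}}(f(k)-f(\ell))(g(k)-g(\ell))=\sum_kg(k)Lf(k).
\end{equation}

To define the lattice version of $I$, let $g_n:\R^d\to\R^d$ have coordinates
\[
g_{n,i}(x):=\frac{u_n(x+h_ne_i)^{m+1}-u_n(x)^{m+1}}{h_n\sqrt{\mu_{n,i}(x)}},\qquad\text{where }\mu_{n,i}(x):=u_n(x)\vee u_n(x+h_ne_i),
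\]
and set $I_n:=\int|g_n|^2$.

\subsection{Functions of Bounded Variation}
For $w\in L^1(\R^d)$, let $[w]_{\TV}$ be the supremum of $\int w\divergence\phi$ over $\phi\in C_c^\infty(\R^d;\R^d)$ with $|\phi|\le1$. Put $q:=d/(d-1)$. We use two textbook results \cite[Sections 5.6.1 and 5.2.3]{EG}.
\begin{itemize}
\item \emph{Sobolev's inequality:} $\norm w_q\le c[w]_{\TV}$ for all $w\in L^1(\R^d)$.
\item \emph{Compactness:} if $\sup_n(\norm{w_n}_1+[w_n]_{\TV})<\infty$, then a subsequence of $(w_n)$ converges in $L^1_{\loc}(\R^d)$ and almost everywhere.
\end{itemize}

\subsection{The Barenblatt Profile}
The first lemma is an inequality of Csisz\'ar--Kullback type, and the second identifies the zeros of the right side of \eqref{e.formal}. Both are familiar from the entropy method (compare \cite{CT,Otto}), and we include proofs for completeness.

\begin{lem}\label{l.coercive}
Every probability density $u$ with $F(u)<\infty$ satisfies $\norm{u-U}_{m+1}^{m+1}\le F(u)-F(U)$.
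\end{lem}

\begin{proof}
Since $\kappa=(m+1)\gamma$, we have $A'(U)+\kappa|x|^2\ge(m+1)C$, with equality where $U>0$. As $u\ge0$ and $\int u=\int U$, it follows that $\int(A'(U)+\kappa|x|^2)(u-U)\ge0$. Hence
\[
F(u)-F(U)\ge\int\left[A(u)-A(U)-A'(U)(u-U)\right].
\]
For $a,b\ge0$ we have $A(a)-A(b)-A'(b)(a-b)=(m+1)\int_b^a(t^m-b^m)\,dt\ge|a-b|^{m+1}$, because $|t^m-b^m|\ge|t-b|^m$ when $m\ge1$.
\end{proof}

\begin{lem}\label{l.rigid}
If $u$ is a probability density such that $u^{m+1}\in W^{1,1}(\R^d)$ and $\nabla u^{m+1}=-\lambda xu$, then $u=U$ almost everywhere.
\end{lem}

\begin{proof}
Note that $m\lambda/(m+1)=2\gamma$. For $\eta>0$, the chain rule gives
\[
\nabla(u^{m+1}+\eta)^{\frac m{m+1}}=-2\gamma x\,\frac{u}{(u^{m+1}+\eta)^{1/(m+1)}}.
\]
Letting $\eta\to0$, dominated convergence shows that $v:=u^m$ has weak gradient $-2\gamma x\mathbf 1_{\{v>0\}}$. This is locally bounded, so we may take $v$ to be continuous.

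Let $\Omega$ be a connected component of the open set $\{v>0\}$. On $\Omega$ we have $v=b-\gamma|x|^2$ for some constant $b$, so $\Omega$ lies in the ball $\{\gamma|x|^2<b\}$. Since $v$ vanishes on $\partial\Omega$, no point of $\partial\Omega$ lies in this ball, and so $\Omega$ is the whole ball. Thus every component contains the origin, there is only one component, and $v=(b-\gamma|x|^2)_+$. Finally, $\int u=1$ forces $b=C$.
\end{proof}

\section{The Change in Free Energy over One Step}\label{s.step}

In this section we prove the following substitute for \eqref{e.formal}.

\begin{prop}\label{p.step}
There are numbers $\ve_n\in[0,\frac12]$ with $\ve_n\to0$ such that, for all $n\ge1$,
\begin{equation}\label{e.step}
n(F_{n+1}-F_n)\le\frac m{2d}\left[2d\lambda E_n-(1-\ve_n)(I_n+\lambda^2M_n)\right].
\end{equation}
\end{prop}

We first work on the unscaled lattice. Let
\[
S_n:=\sum_kA(p_n(k)),\qquad D_n:=\sum_{\{k,\ell\}}\frac{[A(p_n(k))-A(p_n(\ell))]^2}{p_n(k)\vee p_n(\ell)},\qquad s_n:=\max_kp_n(k),
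\]
and let $\delta_n:=A'(s_n)=(m+1)s_n^m$.

\begin{lem}\label{l.lattice}
For all $n\ge1$, we have $\delta_n\le\frac12$ and
\begin{equation}\label{e.lattice}
S_{n+1}\le S_n-\frac m{2d}(1-\delta_n)D_n.
\end{equation}
Moreover, $\delta_n\to0$.
\end{lem}

\begin{proof}
We have $s_1=\frac1{2d}\le\frac14$, so $\delta_1\le(m+1)4^{-m}\le\frac12$. If $\delta_n\le\frac12$, then both $A(t)$ and $t-A(t)$ increase on $[0,s_n]$, and \eqref{e.scheme} gives $p_{n+1}\le s_n-A(s_n)+A(s_n)=s_n$. By induction, $s_{n+1}\le s_n$ and $\delta_n\le\frac12$ for all $n\ge1$.

Thus $p_n$ and $p_{n+1}$ take values in $[0,s_n]$, where $A''\le m\delta_n/s_n$. By Taylor's theorem,
\begin{equation}\label{e.taylor}
S_{n+1}-S_n\le\sum_kA'(p_n)\,LA(p_n)+\frac{m\delta_n}{2s_n}\sum_k\big(LA(p_n)\big)^2.
\end{equation}
For $a\ge b\ge0$,
\[
a\,(A'(a)-A'(b))\ge\int_b^atA''(t)\,dt=m\,(A(a)-A(b)).
\]
Together with \eqref{e.sbp}, this shows that the first sum in \eqref{e.taylor} is at most $-\frac m{2d}D_n$. For the second sum, Jensen's inequality gives
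\[
\sum_k\big(LA(p_n)\big)^2\le\frac1d\sum_{\{k,\ell\}}[A(p_n(k))-A(p_n(\ell))]^2\le\frac{s_n}dD_n.
\]
This proves \eqref{e.lattice}.

Since $S_n\ge0$ and $\delta_n\le\frac12$, \eqref{e.lattice} implies that $D_n\to0$. Now telescope along a ray starting at a maximum of $p_n$, and apply the Cauchy--Schwarz inequality, using $\sum_{\{k,\ell\}}p_n(k)\vee p_n(\ell)\le2d$. We obtain
\[
A(s_n)\le\sum_{\{k,\ell\}}|A(p_n(k))-A(p_n(\ell))|\le\sqrt{2dD_n}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.step}]
Integrating over the cubes in \eqref{e.un}, we find that
\[
E_n=n^\kappa S_n,\qquad I_n=n^{1+\kappa}D_n,\qquad M_n=n^{-2\beta}\Big(\sum_k|k|^2p_n(k)+\frac d{12}\Big).
\]
Multiply \eqref{e.lattice} by $(n+1)^\kappa$. Since $1\le(1+\frac1n)^\kappa\le1+\frac\kappa n$, we get
\begin{equation}\label{e.Estep}
n(E_{n+1}-E_n)\le\kappa E_n-\frac m{2d}(1-\delta_n)I_n.
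\end{equation}
Next, $L|k|^2\equiv1$, so by \eqref{e.sbp}, $\sum_k|k|^2p_{n+1}(k)=\sum_k|k|^2p_n(k)+S_n$. As $S_n=n^{2\beta-1}E_n$ and $2\beta<1$, this gives
\begin{equation}\label{e.Mstep}
M_{n+1}=\Big(1-\frac1{n+1}\Big)^{2\beta}\Big(M_n+\frac{E_n}n\Big)\le\Big(1-\frac{2\beta}{n+1}\Big)M_n+\frac{E_n}n.
\end{equation}
Combining \eqref{e.Estep} and \eqref{e.Mstep},
\[
n(F_{n+1}-F_n)\le2\kappa E_n-\frac m{2d}(1-\delta_n)I_n-2\beta\kappa\Big(1-\frac1{n+1}\Big)M_n.
\]
Since $2\kappa=m\lambda$ and $2\beta\kappa=\frac m{2d}\lambda^2$, this implies \eqref{e.step} with $\ve_n:=\delta_n\vee\frac1{n+1}$.
\end{proof}

\section{Times at which the Free Energy Stalls}\label{s.compact}

We now show that the free energy can stop decreasing only near its minimum.

\begin{prop}\label{p.stall}
Suppose that $\liminf n(F_{n+1}-F_n)\ge0$ as $n\to\infty$ along some subsequence. Then $F_n\to F(U)$ along a further subsequence.
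\end{prop}

\begin{proof}
All limits below are taken along the given subsequence, which we refine without changing notation. By Proposition \ref{p.step},
\begin{equation}\label{e.stall}
(1-\ve_n)(I_n+\lambda^2M_n)\le2d\lambda E_n+o(1).
\end{equation}

\smallskip
\emph{Step 1. Bounds.} The function $w_n:=u_n^{m+1}$ is constant on cubes, so its total variation is the sum over faces of the jump times the area of the face. Since $\int\mu_{n,i}\le2$, the Cauchy--Schwarz inequality gives
\[
[w_n]_{\TV}=\sum_{i=1}^d\int|g_{n,i}|\sqrt{\mu_{n,i}}\le\sqrt{2dI_n}.
\]
By H\"older's inequality, $\norm{u_n}_{m+1}\le\norm{u_n}_1\vee\norm{u_n}_{q(m+1)}$. Raising this to the power $m+1$ and using Sobolev's inequality,
\[
E_n\le1+\norm{w_n}_q\le1+c\sqrt{I_n}.
\]
Inserting this in \eqref{e.stall} shows that $I_n$ and $M_n$ are bounded. Hence so are $E_n=\norm{w_n}_1$, $[w_n]_{\TV}$ and $\norm{u_n}_{q(m+1)}$.

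\smallskip
\emph{Step 2. Passing to the limit.} Refining the subsequence, we may assume that $I_n\to I_\infty$, that $M_n\to M_\infty$, that $g_n\to g$ weakly in $L^2(\R^d;\R^d)$, and, by compactness, that $u_n\to u$ almost everywhere for some $u\geq 0$. The $u_n$ are bounded in $L^{q(m+1)}$ and satisfy $\int_{|x|>R}u_n\le M_n/R^2$. By Vitali's theorem, $u_n\to u$ in $L^1$, and then also in $L^{m+1}$ by H\"older's inequality. Thus $u$ is a probability density and $E_n\to E(u)$. By weak lower semicontinuity of the norm, Fatou's lemma and \eqref{e.stall},
\begin{equation}\label{e.limits}
\norm g_2^2\le I_\infty,\qquad M(u)\le M_\infty,\qquad I_\infty+\lambda^2M_\infty\le2d\lambda E(u).
\end{equation}

Translations are continuous in $L^1$, so $\mu_{n,i}\to u$ in $L^1$, and therefore $\sqrt{\mu_{n,i}}\to\sqrt u$ in $L^2$. For $\vp\in C_c^\infty(\R^d)$, we may thus pass to the limit in
\[
\int g_{n,i}\sqrt{\mu_{n,i}}\,\vp=\int w_n(x)\,\frac{\vp(x-h_ne_i)-\vp(x)}{h_n}\,dx
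\]
to obtain $\int g_i\sqrt u\,\vp=-\int u^{m+1}\partial_i\vp$. That is, $u^{m+1}\in W^{1,1}(\R^d)$ and $\nabla u^{m+1}=g\sqrt u$.

\smallskip
\emph{Step 3. Completing the square.} Both $g$ and $x\sqrt u$ lie in $L^2$, so $x\cdot\nabla u^{m+1}$ is integrable. Integrate by parts against $x\chi(x/R)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near the origin, and let $R\to\infty$. This gives
\[
\int g\cdot x\sqrt u=\int x\cdot\nabla u^{m+1}=-dE(u).
\]
Consequently, by \eqref{e.limits},
\[
0\le\int|g+\lambda x\sqrt u|^2=\norm g_2^2-2d\lambda E(u)+\lambda^2M(u)\le\lambda^2\big(M(u)-M_\infty\big)\le0.
\]
It follows that $M_\infty=M(u)$ and $g=-\lambda x\sqrt u$. The latter says that $\nabla u^{m+1}=-\lambda xu$, so $u=U$ by Lemma \ref{l.rigid}. Therefore $F_n=E_n+\kappa M_n\to F(U)$.
\end{proof}

\section{The proof of Theorem \ref{t.density} and Theorem \ref{t.main}}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{t.density}]
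Fix $b>F(U)$. We claim that there are $\eta>0$ and $N\ge1$ such that, for all $n\ge N$,
\begin{equation}\label{e.drift}
F_{n+1}>b\quad\Longrightarrow\quad F_{n+1}\le F_n-\frac\eta n.
\end{equation}
If not, there are $n_1<n_2<\cdots$ with $F_{n_j+1}>b$ and $n_j(F_{n_j+1}-F_{n_j})>-1/j$. By Proposition \ref{p.stall}, $F_{n_j}\to F(U)$ along a subsequence. But \eqref{e.step} gives $F_{n+1}\le(1+m\lambda/n)F_n$ for every $n$, so $F_{n_j+1}<b$ for some $j$, a contradiction.

Since $F_n\ge0$ and $\sum1/n=\infty$, \eqref{e.drift} implies that $F_n\le b$ for some $n\ge N$. It also rules out $F_n\le b<F_{n+1}$ for every $n\ge N$. Hence $F_n\le b$ for all large $n$. As $b>F(U)$ was arbitrary, $\limsup F_n\le F(U)$, and Lemma \ref{l.coercive} shows that $u_n\to U$ in $L^{m+1}$. Finally, $u_n$ and $U$ have the same mass and $U$ has compact support, so
\[
\norm{u_n-U}_1=2\int(U-u_n)_+\le c\norm{u_n-U}_{m+1}\longrightarrow0.\qedhere
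\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\xi$ be uniform on $[-\frac12,\frac12)^d$ and independent of $X^n$. Then $n^{-\beta}(X^n+\xi)$ has density $u_n$, so by Theorem \ref{t.density} it converges in distribution to $B$. Since $|n^{-\beta}\xi|\le\sqrt d\,n^{-\beta}\to0$, so does $n^{-\beta}X^n$.
\end{proof}

\begin{remark}
Theorem \ref{t.density} also contains the convergence theorem for the finite difference scheme proved in \cite[Section 6]{ABCL}. With time mesh $N^{-1}$, space mesh $N^{-\beta}$ and Dirac initial data, the solution of that scheme at time $t\ge 1/N$ is $\rho^{-d}u_n(\cdot/\rho)$, where $n=\lfloor Nt\rfloor$ and $\rho=(n/N)^\beta$. For fixed $t>0$ we have $\rho\to t^\beta$ as $N\to\infty$, so this function converges to $\bar u(\cdot,t)$ in $L^1(\R^d)$. By dominated convergence, the scheme also converges in $L^1(\R^d\times(0,T))$ for every $T>0$.
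\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCL} L.~Addario-Berry, G.~Barill, H.~Cairns, and J.~Lin. Symmetric cooperative motion in higher dimensions. arXiv:2606.13459, 2026.

\bibitem{SCM1} L.~Addario-Berry, E.~Beckman, and J.~Lin. Symmetric cooperative motion in one dimension. \emph{Probab. Theory Related Fields}, 188:625--666, 2024.

\bibitem{HRW} L.~Addario-Berry, H.~Cairns, L.~Devroye, C.~Kerriou, and R.~Mitchell. Hipster random walks. \emph{Probab. Theory Related Fields}, 178:437--473, 2020.

\bibitem{Barron} A.~R. Barron. Entropy and the central limit theorem. \emph{Ann. Probab.}, 14:336--342, 1986.

\bibitem{CT} J.~A. Carrillo and G.~Toscani. Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity. \emph{Indiana Univ. Math. J.}, 49:113--142, 2000.

\bibitem{CJS} C.~Chainais-Hillairet, A.~J\"ungel, and S.~Schuchnigg. Entropy-dissipative discretization of nonlinear diffusion equations and discrete Beckner inequalities. arXiv:1303.3791, 2013.

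\bibitem{DD} M.~Del Pino and J.~Dolbeault. Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions. \emph{J. Math. Pures Appl.}, 81:847--875, 2002.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{JS} A.~J\"ungel and S.~Schuchnigg. A discrete Bakry--Emery method and its application to the porous-medium equation. arXiv:1702.03780, 2017.

\bibitem{KR} K.~H. Karlsen and N.~H. Risebro. Convergence of finite difference schemes for viscous and inviscid conservation laws with rough coefficients. \emph{M2AN Math. Model. Numer. Anal.}, 35:239--269, 2001.

\bibitem{Newman} W.~I. Newman. A Lyapunov functional for the evolution of solutions to the porous medium equation to self-similarity. I. \emph{J. Math. Phys.}, 25:3120--3123, 1984.

\bibitem{Otto} F.~Otto. The geometry of dissipative evolution equations: the porous medium equation. \emph{Comm. Partial Differential Equations}, 26:101--174, 2001.

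\bibitem{Ralston} J.~Ralston. A Lyapunov functional for the evolution of solutions to the porous medium equation to self-similarity. II. \emph{J. Math. Phys.}, 25:3124--3127, 1984.

\bibitem{Vazquez} J.~L. V\'azquez. Asymptotic behaviour for the porous medium equation posed in the whole space. \emph{J. Evol. Equ.}, 3:67--118, 2003.

\end{thebibliography}

\end{document}
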